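\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\newcommand\bbz{\mathbb{Z}}
\newcommand\bbn{\mathbb{N}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\ba{\mathbf{s}}
\newcommand\la{\lambda}
\newcommand\calf{\mathcal{F}}
\newcommand\calx{\mathcal{X}}
\newcommand\calb{\mathcal{B}}
\newcommand\A{\mathsf{A}}
\newcommand\R{\mathsf{R}}
\newcommand\wt{\operatorname{wt}}
\newcommand\poly{\operatorname{poly}}
\newcommand\kt[1]{|#1\rangle}

\title{An output-sensitive algorithm for computing\\ higher-level canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We factorise the bar involution on a Fock space for $U_q(\widehat{\mathfrak{sl}}_e)$ into explicit rim-hook operators. For any level and any multicharge, this lets us compute a single canonical basis vector in time polynomial in its number of terms and in the dimensions of the level $1$ weight spaces it involves.
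\end{abstract}

\section{Introduction}

Fix an integer $e\geq2$, and write $\mathcal U=U_q(\widehat{\mathfrak{sl}}_e)$. To each multicharge $\ba\in\bbz^r$, Uglov \cite{U} attaches a Fock space $\calf^\ba$, with a standard basis $\{\kt\la\}$ and a canonical basis $\{G(\mu)\}$, both indexed by $r$-multipartitions. The coefficients in $G(\mu)=\sum_\la d_{\la\mu}\kt\la$ include the graded decomposition numbers of cyclotomic Hecke algebras in characteristic zero \cite{A,BK}. Fayers \cite{F} extended the LLT algorithm \cite{LLT} so as to compute $G(\mu)$ when the Fock space is untwisted (that is, $s_1\gg\dots\gg s_r$) and every component of $\mu$ is $e$-regular. Here we give an algorithm which needs neither hypothesis, and whose cost is governed by the size of the answer.

Let $S$ be the number of non-zero coefficients in $G(\mu)$. Let $P$ be the largest dimension of a level $1$ weight space containing a component of a multipartition that occurs in $G(\mu)$. Up to a factor polynomial in the length of the input, we compute $G(\mu)$ in time
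\[S(S+P).\]
The number $P$ is at most the number of partitions of $|\mu|$, whatever the level. It equals $1$ when $e>|\mu|$ or $e=\infty$, and then the time is quadratic in the number of terms of the output. A second version of the algorithm takes time linear in the number of multipartitions below $\mu$. Neither version computes any canonical basis vector other than $G(\mu)$. We have not been able to remove $P$ from the bound in general.

The method is to write the bar involution as an ordered product of simple triangular matrices, and to show that the partial products do not enlarge the support of $G(\mu)$. The product is an analogue of Dyer's formula for $R$-polynomials \cite{D} and of the factorisation of the universal $R$-matrix \cite{KT}. The statement about supports is an analogue of positivity theorems of Dyer and Lehrer \cite{DL} and Grojnowski and Haiman \cite{GH}.

Several other algorithms are known. Yvonne \cite{Y2} treats the whole of $\calf^\ba$, by inverting a matrix for an entire weight space. Jacon \cite{J1,J2,J3} gives triangular monomial bases for the irreducible submodule $M^\ba$, for various classes of multicharge. Hu and Mathas \cite{HM} proved Fayers's conjecture, which identifies the vectors in his output that lie in $M^\ba$. Triangular bar-invariant bases of the whole Fock space come from the work of Stroppel and Webster \cite{StW,W}. With such bases one finds $G(\mu)$ by subtracting lower canonical basis vectors. Individual Kazhdan--Lusztig basis elements are computed in \cite{SS,Lub}, and the level $1$ bar matrix is described as a Gauss factor of a bosonic operator in \cite{DGS}. We know of no earlier bound on the running time in terms of $S$. Fayers's algorithm can take exponentially many steps when $S=P=1$, as we show in Section \ref{infsec}.

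Section \ref{backsec} sets up notation and states the results we quote. The product formula is proved in Section \ref{keysec}, and the algorithm is described and analysed in Section \ref{algsec}. Section \ref{egsec} contains an example and some remarks, and Appendix \ref{app} lists our notation.

\section{Background}\label{backsec}

\subsection{Some elementary notation}

We put $z=q-q^{-1}$. If $x$ is a vector or matrix written in the standard basis, then $x^*$ is obtained by replacing $q$ with $q^{-1}$ in each entry. The multipartitions we compute with have size $n$. We write $\poly$ for a fixed polynomial in $n$, $r$ and the numbers of digits of $e,s_1,\dots,s_r$. Time is measured in bit operations.

\subsection{Multipartitions and abaci}

A \emph{$\beta$-set} is a set $X=\{\la_i+c+1-i\mid i\geq1\}$, where $\la$ is a partition and $c\in\bbz$. Its \emph{charge} is $c$, and its \emph{size} is $\|X\|=|\la|$. Given $\beta$-sets $X,X'$, list their symmetric difference in decreasing order, writing $\A$ for an element of $X$ and $\R$ for an element of $X'$. The result is the \emph{word} of $(X,X')$. For any word $w$, set
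\[\wt(w)=\#\A-\#\R,\qquad\delta(w)=\min(\#\A,\#\R).\]
The weight of the word of $(X,X')$ is the difference of the charges. If the charges differ by at least $\|X\|+\|X'\|$, then $X$ and $X'$ are \emph{nested}, meaning that one contains the other.

A \emph{$(g,h)$-abacus} is a sequence $(X_a)_{a\in\bbz}$ of $\beta$-sets with $X_{a+g}=X_a-h$. Its size is $\|X_1\|+\dots+\|X_g\|$. We write $\langle a\rangle$ for the element of $\{1,\dots,g\}$ congruent to $a$ modulo $g$.

Given an $r$-multipartition $\la$ and a multicharge $\ba$, let $X_k$ be the $\beta$-set of $\la^{(k)}$ with charge $s_k$, and extend to an $(r,e)$-abacus. Place a bead at $(j,p)\in\bbz^2$ if $j\in X_p$, and call the other points gaps. The sets $X_p$ are the \emph{rows} of this diagram. Its \emph{columns} $Y_j=\{p\mid j\in X_p\}$ form an $(e,r)$-abacus. When $r=1$ they are the runners of the usual abacus display, and their total size is the $e$-weight of $\la$.

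Suppose $j<j'$ and $p<p'$, and that at least one of $j\equiv j'\pmod e$ and $p\equiv p'\pmod r$ fails. Suppose the diagram of $\nu$ has beads at $(j,p),(j',p')$ and gaps at $(j',p),(j,p')$. Moving these two beads to these two gaps, and extending periodically, gives a multipartition $\la$ with the same multicharge. We call this an \emph{exchange}, and write $\nu\to\la$. We write $\la\preccurlyeq\nu$ if $\la$ is obtained from $\nu$ by a sequence of exchanges.

A node in row $i$ and column $j$ of the Young diagram of $\la^{(k)}$ has content $s_k+j-i$. Order the pairs (content, component) lexicographically. At most $2nr$ such pairs occur in multipartitions of $n$. Number them in increasing order, and let the \emph{height} of $\la$ be the sum of the numbers attached to its nodes. An exchange replaces a rim hook by one with the same residues, lying lower in this order. So exchanges preserve the weight and strictly decrease the height, which is at most $2rn^2$.

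\subsection{The Fock space and the bar involution}

Let $v$ be $q$ or $-q^{-1}$, so that $v-v^{-1}=z$. Let $V_m$ be the $\bbq(q)$-space with basis the words of length $m$. It is a $U_v(\mathfrak{sl}_2)$-module, with
\[Fw=\sum_{w=w'\A w''}v^{\wt(w')}w'\R w'',\qquad Ew=\sum_{w=w'\R w''}v^{-\wt(w'')}w'\A w''.\]
For $g\geq2$, define $F_i$ and $E_i$ on the span of the $(g,h)$-abaci by applying $F$ and $E$ to the word of $(X_i,X_{i+1})$. Here the union and intersection of these two sets are kept fixed, and the change is extended periodically. Under $E_i$ and $F_i$ the span is a direct sum of modules $V_m$.

The Fock space $\calf^\ba$ has a basis $\{\kt\la\}$ indexed by the $r$-multipartitions. The generators $f_i,e_i$ of $\mathcal U$ act as $F_i,E_i$ on the columns, with $v=q$. The submodule $M^\ba$ generated by the empty multipartition is irreducible, of highest weight $\Lambda_{s_1}+\dots+\Lambda_{s_r}$. For $r\geq2$, let $\dot f_i,\dot e_i$ act on $\bigoplus_\ba\calf^\ba$ as $F_i,E_i$ on the rows, with $v=-q^{-1}$.

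\begin{thm}[{\cite{U}; see also \cite[\S2]{Y2}}]\label{uglov}
The operators $f_i,e_i$ commute with $\dot f_k,\dot e_k$. The bar involution is semilinear, preserves each weight space of each $\calf^\ba$, and commutes with $f_i$ and $\dot f_k$. For each $\mu$ there is a unique bar-invariant vector $G(\mu)=\sum_\la d_{\la\mu}\kt\la$ with $d_{\mu\mu}=1$ and $d_{\la\mu}\in q\bbz[q]$ for $\la\neq\mu$. All the $d_{\la\mu}$ lie in $\bbn[q]$. The vectors $G(\mu)$ lying in $M^\ba$ form its canonical basis in the sense of Lusztig and Kashiwara.
\end{thm}

We call $\mu$ \emph{regular} if $G(\mu)\in M^\ba$. Let $B$ be the matrix of the bar involution, so that $\overline x=Bx^*$; it is unitriangular. Let $B_k$ be the level $1$ bar matrix acting on the $k$th component of a multipartition. It does not depend on $s_k$.

We shall treat the following two cases together.
\begin{description}
\item[Case I.] Here $r\geq2$, and the abacus is that of rows. We put $(g,h,v)=(r,e,-q^{-1})$ and $B^\circ=B_r\cdots B_1$.
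\item[Case II.] Here $r=1$, and the abacus is that of columns. We put $(g,h,v)=(e,1,q)$ and $B^\circ=1$.
\end{description}

\begin{propn}\label{asymp}
In either case, consider abaci of a fixed size whose terms $X_1,\dots,X_g$ have charges $c_1\gg\dots\gg c_g$. Then $B(X',X)=0$ unless
\[\|X'_1\|+\dots+\|X'_k\|\leq\|X_1\|+\dots+\|X_k\|\quad\text{for all }k.\]
If equality holds for all $k$, then $B(X',X)=B^\circ(X',X)$.
\end{propn}

\begin{proof}
We have $B=\mathbf D(\mathbf D^*)^{-1}$, where $\mathbf D=(d_{\la\mu})$. So it suffices that $\mathbf D$ is block triangular in this sense, with the appropriate diagonal blocks. In Case I the triangularity is \cite[Proposition 2.2]{F}, and the diagonal blocks are tensor products of level $1$ matrices by \cite[Theorem 2.9]{ShW}. In Case II we are in a Rouquier block. The formula of Leclerc and Miyachi \cite{LM} (see also \cite[Example 4.11]{CMT}) gives the triangularity, and shows that the diagonal blocks are identity matrices.
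\end{proof}

We also need the following description of regular multipartitions. Our components are numbered in the opposite order to those of \cite{GJ}.

\begin{thm}[{\cite{FLOTW}, \cite[Theorem 6.3.2]{GJ}}]\label{flotw}
Suppose $s_1\geq\dots\geq s_r>s_1-e$, and put $s_{r+1}=s_1-e$ and $\mu^{(r+1)}=\mu^{(1)}$. Then $\mu$ is regular if and only if
\begin{enumerate}
\item $\mu^{(k+1)}_i\geq\mu^{(k)}_{i+s_k-s_{k+1}}$ for all $i\geq1$ and $1\leq k\leq r$, and
\item for each $l>0$, some residue does not occur at the end of any part of length $l$.
\end{enumerate}
\end{thm}

In terms of rows, condition (1) says that for each $k$ no final segment of the word of $(X_k,X_{k+1})$ has negative weight.

\section{A product formula for the bar involution}\label{keysec}

Work in Case I or Case II. Let $\calx$ be the set of abaci with given charges and given size. Its span is preserved by $B$.

Take integers $a\not\equiv b\pmod g$ and $x>y$, and define an operator $C_{ab}^{xy}$ as follows. It kills $X$ unless $x\in X_b\setminus X_a$ and $y\in X_a\setminus X_b$. In that case it moves $x$ to $X_a$ and $y$ to $X_b$ (periodically), and multiplies by $v^{\wt(w)}$, where $w$ is the part of the word of $(X_a,X_b)$ strictly between $x$ and $y$. When $a<b$ this move is an exchange. Put
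\begin{equation}\label{Kdef}
K_{ab}=(-v)^{\delta_{ab}}\prod_{x>y}\bigl(1+zC_{ab}^{xy}\bigr),
\end{equation}
where $\delta_{ab}(X)$ is the value of $\delta$ on the word of $(X_a,X_b)$. The factors are arranged with $x$ decreasing from left to right. Two operators $C^{xy}_{ab}$ with the same $x$ have product zero, so their order is immaterial. Note that $K_{ab}$ fixes $X$ if $X_a$ and $X_b$ are nested.

A \emph{pair} is a couple $(k,m)\in\bbz^2$ with $1\leq k<\langle m\rangle$. It is \emph{forward} if $m>k$, and \emph{backward} if $m<k$. It is \emph{active} if $X_k$ and $X_m$ fail to be nested for some $X\in\calx$. Only finitely many pairs are active.

Order the pairs of each kind lexicographically by $(k,|m-k|)$. Let $K^+_1,\dots,K^+_\alpha$ be the operators $K_{km}$ for the active forward pairs, in this order. Let $K^-_1,\dots,K^-_\beta$ be the operators $K_{mk}$ for the active backward pairs, in this order. Finally, let $\Delta$ be the product of the diagonal matrices $(-v)^{\delta_{km}}$ over all pairs. The goal of this section is the following formula.

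\begin{thm}\label{product}
In Cases I and II,
\[B=\bigl(K^-_1\cdots K^-_\beta\bigr)\,\Delta^{-1}B^\circ\,\bigl(K^+_\alpha\cdots K^+_1\bigr).\]
\end{thm}

Applying Case II to each of the factors $B_k$ in Case I, we obtain a completely explicit description of $B$.

\begin{cory}\label{fine}
On the multipartitions of $n$, the matrix $B$ is a product of $\poly$ explicit matrices. Each of them is either diagonal with entries $\pm q^i$, or has the form $1+zC$. Here $C$ has at most one non-zero entry in each row and column, and this entry equals $\pm q^i$ and lies in a position $(\la,\nu)$ with $\nu\to\la$. All the exponents $i$ are bounded in absolute value by $\poly$.
\end{cory}

\begin{proof}
An active pair of rows has charges differing by less than $n$, so there are $O(r^2n)$ of these. Now consider the runners of one component. If $e>n$ the component is an $e$-core, and any two runners are nested. If $e\leq n$ and runners $j<j'$ are not nested, then the component has a hook of length $j'-j$, so $j'-j\leq n$. Hence only $O(n^2)$ pairs of runners matter.

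If a $\beta$-set of size at most $n$ contains an integer and omits a smaller one, then both are within $n$ of its charge. So each product (\ref{Kdef}) has $O(n^2)$ non-trivial factors, and the exponents in it are $O(n)$.
\end{proof}

To prove Theorem \ref{product}, we first study (\ref{Kdef}) on a single module $V_m$. Write it there as $K=(-v)^\delta L$. Separating the factors that involve the first letter gives
\begin{equation}\label{Lrec}
L(\A y)=\A\,Ly,\qquad L(\R y)=\R\,Ly+z\A\,FLy.
\end{equation}
We also have $F(\A y)=\R y+v\A\,Fy$ and $F(\R y)=v^{-1}\R\,Fy$. Our first lemma is a product formula of the kind found by Brenti \cite{Br} for parabolic $R$-polynomials.

\begin{lemma}\label{entries}
Let $w,w'$ be words of the same length and weight. Let $k_j$ be the number of letters $\R$ among the first $j$ letters of $w$, minus the corresponding number for $w'$. Then $L(w',w)=0$ unless every $k_j\geq0$, in which case
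\[L(w',w)=\prod_{j:\,k_j=k_{j-1}}v^{k_j}\prod_{j:\,k_j>k_{j-1}}\bigl(v^{2k_j-1}-v^{-1}\bigr).\]
\end{lemma}

\begin{proof}
Put $[k]=(v^k-v^{-k})/z$. From (\ref{Lrec}) we get
\begin{align*}
F^kL(\A y)&=v^k\A\,F^kLy+[k]\R\,F^{k-1}Ly,\\
F^kL(\R y)&=v^k\R\,F^kLy+zv^k\A\,F^{k+1}Ly.
\end{align*}
Apply these identities letter by letter, starting from $k=0$. After $j$ letters we have $k=k_j$. Each step from $k$ to $k+1$ is matched by a later step from $k+1$ to $k$, and together they contribute $zv^k[k+1]=v^{2k+1}-v^{-1}$.
\end{proof}

Let $\sigma$ be the linear map on $V_m$ which interchanges the letters $\A$ and $\R$. The next lemma identifies $\sigma K^*$ with a normalisation of Lusztig's braid operator; compare \cite[\S5.3]{Lu}.

\begin{lemma}\label{braid}
We have $KK^*=1$. If $\eta\in V_m$ is a highest-weight vector of weight $l$ and $0\leq k\leq l$, then $T=\sigma K^*$ satisfies
\begin{equation}\label{Tform}
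TF^{(k)}\eta=v^{-k(l-k)}(-v)^{-\min(k,l-k)}F^{(l-k)}\eta.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi(y)=Ly^*$. Then $\psi$ is semilinear, and satisfies (\ref{Lrec}) with $\psi$ in place of $L$. By induction on the length, $\psi F=F\psi$. Indeed, both sides send $\A y$ to $\R\,\psi y+v\A\,F\psi y$, and both send $\R y$ to $v\R\,F\psi y+vz\A\,F^2\psi y$. Since $z^*=-z$, a second induction gives $\psi^2=1$, and hence $KK^*=1$. Note also that $Ty=(-v)^{-\delta}\sigma(\psi y)^*$.

Let $i(w)$ be the number of pairs of positions in $w$ with an $\A$ preceding an $\R$. Then $F^{(k)}\A^m=\sum v^{i(w)}w$, summing over the words with $k$ letters $\R$. This vector is fixed by $\psi$, and $i(\sigma w)=k(m-k)-i(w)$. So (\ref{Tform}) holds for $\eta=\A^m$.

Now let $\iota:V_{m-2}\to V_m$ insert $\A\R-v\R\A$ at a fixed position. The inserted vector has weight $0$ and is killed by $E$ and $F$, so $\iota$ is a module homomorphism. We claim that $\psi\iota=v^{-2}\iota\psi$. By (\ref{Lrec}) it is enough to check this for insertion at the front. There, writing $y'=\psi y$, we find
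\begin{align*}
\psi(\A\R y-v\R\A y)&=\A\R y'+z\A\A Fy'-v^{-1}\bigl(\R\A y'+z\A\R y'+zv\A\A Fy'\bigr)\\
&=v^{-2}(\A\R-v\R\A)y'.
\end{align*}
Moreover $\sigma(\iota y)^*=-v^{-1}\iota\sigma y^*$, and $\iota$ increases $\delta$ by $1$. Therefore $T\iota=\iota T$.

The right-hand side of (\ref{Tform}) defines an operator commuting with module homomorphisms. By induction on $m$, it agrees with $T$ on the image of each $\iota$. Modulo these images, a word $w$ with $k$ letters $\R$ is congruent to $v^{i(w)}\R^k\A^{m-k}$, so $F^{(k)}\A^m$ is congruent to a non-zero multiple of $\R^k\A^{m-k}$. Hence these images and the vectors $F^{(k)}\A^m$ together span $V_m$.
\end{proof}

Let $\sigma_i$ act on abaci by interchanging $X_a$ and $X_{a+1}$ for all $a\equiv i\pmod g$, and put $T_i=\sigma_iK^*_{i,i+1}$. If $u$ is a product of the $\sigma_i$, let $B_u=u^{-1}Bu$, regarded as a matrix indexed by $\calx$.

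\begin{lemma}\label{cross}
Suppose the terms in positions $i$ and $i+1$ of $uX$ are $X_a$ and $X_b$, and let $u'=\sigma_iu$. Then
\[B_u=K_{ba}^{-1}B_{u'}K_{ab}=K_{ab}B_{u'}K_{ba}^{-1}.\]
\end{lemma}

\begin{proof}
A vector of weight $l\geq0$ is a highest-weight vector for $E_i,F_i$ exactly when $F_i^{l+1}$ kills it. So by Theorem \ref{uglov} the bar involution preserves such vectors. The scalar in (\ref{Tform}) is symmetric in $k$ and $l-k$, and is inverted by $q\mapsto q^{-1}$. Hence $\overline{T_ix}=T_i^{-1}\overline x$ for all $x$.

Since $T_i^{-1}=K_{i,i+1}\sigma_i$, this says that $B\sigma_iK_{i,i+1}=K_{i,i+1}\sigma_iB$. Multiplying on the left by $\sigma_i$ and conjugating by $u$ gives $B_{u'}K_{ab}=K_{ba}B_u$. The other equation follows by interchanging $u$ and $u'$, which also interchanges $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Take a small transcendental $\varepsilon>0$, and put $\kappa_a=\varepsilon^{\langle a\rangle}$. At time $t$, place the index $a$ at the point $a+t\kappa_a$ of the real line. The members of a pair $(k,m)$ meet at time
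\[\frac{m-k}{\kappa_k-\kappa_m}=(m-k)\varepsilon^{-k}\bigl(1+O(\varepsilon)\bigr).\]
These times are distinct and form a discrete set, so each meeting changes the order of the indices by one $\sigma_i$. For small $\varepsilon$, the active forward pairs meet in their given order as $t$ increases from $0$. The active backward pairs meet in their given order as $t$ decreases from $0$.

Let $u$ be the rearrangement reached at a time $t\gg0$, and $u'$ the one reached at a time $t\ll0$. Apply the first equation of Lemma \ref{cross} at each positive meeting time, and the second at each negative one. This gives
\[B=U_+^{-1}B_uK_+=K_-B_{u'}U_-^{-1},\]
where $K_+=K^+_\alpha\cdots K^+_1$ and $K_-=K^-_1\cdots K^-_\beta$, and $U_\pm$ is obtained from $K_\pm$ by replacing each $K_{ab}$ with $K_{ba}$. Consequently
\begin{equation}\label{gauss}
K_-^{-1}BK_+^{-1}=K_-^{-1}U_+^{-1}B_u=B_{u'}U_-^{-1}K_+^{-1}.
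\end{equation}

Put $\phi(X)=\sum_{a=1}^ga\|X_a\|$. Call a matrix \emph{rising} if its $(X',X)$-entry vanishes unless $\phi(X')\geq\phi(X)$, and define \emph{falling} in the opposite way. The \emph{level part} of such a matrix consists of the entries with $\phi(X')=\phi(X)$. Taking level parts is multiplicative on rising matrices. The off-diagonal entries of $K_{ab}$ strictly increase $\|X_a\|$ at the expense of $\|X_b\|$. So $K_-$ and $U_+$ are rising, $K_+$ and $U_-$ are falling, and the level part of $U_+K_-$ is $\Delta$.

The first $g$ terms of $uX$ are shifts of $X_1,\dots,X_g$, in some order. The charges of the shifts of $X_k$ and $X_{k'}$ differ by $ht(\kappa_k-\kappa_{k'})/g+O(1)$. So these terms are pairwise nested, and by Lemma \ref{cross} we can sort them without changing $B_u$. The shift of $X_1$ has the largest charge, then that of $X_2$, and so on. By Proposition \ref{asymp}, $B_u$ is rising with level part $B^\circ$. For $u'$ the order of the charges is reversed, so $B_{u'}$ is falling.

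Thus the matrix (\ref{gauss}) is both rising and falling. It therefore equals its level part, which is $\Delta^{-1}B^\circ$.
\end{proof}

\section{The algorithm}\label{algsec}

Fix a multipartition $\mu$ of $n$, and let $d$ be the vector $(d_{\la\mu})_\la$. Define $S$ and $P$ as in the introduction, and let $D$ be the number of $\la\preccurlyeq\mu$. Our main result is as follows.

\begin{thm}\label{main}
For every $e\geq2$, every multicharge and every multipartition $\mu$, the vector $G(\mu)$ can be computed
\begin{enumerate}
\item in time $D\cdot\poly$, and
\item in time $S(S+P)\cdot\poly$.
\end{enumerate}
\end{thm}

We use two factorisations of the form $B=M_N\cdots M_1$. The \emph{fine} one is that of Corollary \ref{fine}. The \emph{coarse} one has factors
\[K^+_1,\dots,K^+_\alpha,\ B_1,\dots,B_r,\ \Delta^{-1},\ K^-_\beta,\dots,K^-_1\]
from Case I, listed in order of application. (If $r=1$, its only factor is $B_1$.) In both factorisations, $M_t(\la,\nu)=0$ unless $\la\preccurlyeq\nu$. For either one, put
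\[g_0=d^*,\qquad g_t=M_tg_{t-1}.\]
Bar-invariance of $G(\mu)$ says that $g_N=d$.

Two facts allow us to stay inside the support of $d$. The first is a weak form of the Jantzen sum formula, whose connection with the derivative of $B$ is due to Ryom-Hansen \cite{RH} and Yvonne \cite{Y1}.

\begin{lemma}\label{jantzen}
If $\la\neq\mu$ and $d_{\la\mu}\neq0$, then there is some $\nu\to\la$ with $d_{\nu\mu}\neq0$.
\end{lemma}

\begin{proof}
At $q=1$ we have $B=1$, so differentiating $d=Bd^*$ gives $2d'(1)=B'(1)d(1)$. Since $z$ vanishes at $q=1$ and $B$ is unitriangular, Corollary \ref{fine} shows that the $(\la,\nu)$-entry of $B'(1)$ is zero unless $\nu\to\la$. On the other hand $d'_{\la\mu}(1)>0$, because $0\neq d_{\la\mu}\in q\bbn[q]$.
\end{proof}

\begin{propn}\label{positive}
For the coarse factorisation, every $g_t$ has entries in $\bbn[q,q^{-1}]$ and has the same support as $d$.
\end{propn}

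\begin{proof}
Each coarse factor specialises to the identity at $q=1$, so $g_t$ and $d$ agree at $q=1$. It therefore suffices to prove positivity, and we may assume $r\geq2$.

\medskip\noindent\emph{The case where $\mu$ is regular.}
By Lemma \ref{braid} and Theorem \ref{uglov}, each $T_i$ commutes with the operators $e_j$ and $f_j$. It sends an empty multipartition to an empty multipartition, since the rows of these are nested. So it restricts to an isomorphism between the irreducible submodules of two Fock spaces, and carries the canonical basis of one to that of the other.

Compose the $T_i$ along the meetings in the proof of Theorem \ref{product}. We find that, after relabelling the standard basis, each of the vectors
\[(K^+_t)^*\cdots(K^+_1)^*d\qquad\text{and}\qquad(K^-_t)^*\cdots(K^-_1)^*d\]
is a canonical basis vector for some multicharge. So these vectors are positive, by Theorem \ref{uglov}. Those of the first kind are $g_0^*,\dots,g_\alpha^*$. Since $(K^-_t)^*=(K^-_t)^{-1}$, those of the second kind are $g_N,\dots,g_{N-\beta}$.

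It remains to treat the steps $B_1,\dots,B_r$. After the sorting in the proof of Theorem \ref{product}, $g_\alpha^*$ is a canonical basis vector of $M^{\ba'}$ for some $s'_1\gg\dots\gg s'_r$. On multipartitions of size at most $n$, the action on $\calf^{\ba'}$ is that on a tensor product of level $1$ Fock spaces \cite[\S2]{F}. The coproduct of a canonical basis element of $\mathcal U^-$ has positive coefficients \cite[Theorem 14.4.13(b)]{Lu}. Hence
\[g_\alpha^*=\sum_\nu c_\nu\,G(\nu^{(1)})\otimes\dots\otimes G(\nu^{(r)})\qquad\text{with }c_\nu\in\bbn[q,q^{-1}].\]
Now $B_k$ sends the tensor factor $G(\nu^{(k)})^*$ to $G(\nu^{(k)})$. So $g_{\alpha+1},\dots,g_{\alpha+r}$ are positive too.

\medskip\noindent\emph{The general case.}
We make $\mu$ regular by adding empty runners, an idea which goes back to James and Mathas \cite{JM}. Let $\calb$ be the set of multipartitions linked to $\mu$ by exchanges and their reverses. Take large integers $H$ and $Q$, and put $\hat e=e+Hr$. Let $c_{e+1}\geq\dots\geq c_{\hat e}$ be the sequence containing each of $-Q,-Q-1,\dots,-Q-r+1$ exactly $H$ times.

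For $\la\in\calb$, let $\hat\la$ be the multipartition (for $\hat e$, and a suitable multicharge) whose first $\hat e$ columns are
\[Y_1,\dots,Y_e,\ \bbz_{\leq c_{e+1}},\dots,\bbz_{\leq c_{\hat e}}.\]
We call the first $e$ of these and their translates \emph{old}, and the remaining columns \emph{new}. Each set $\bbz_{\leq c}$ occurs exactly $H$ times as a new column. Since $Q$ is large,
\begin{equation}\label{star}
\text{each new column is contained in every column to its left.}
\end{equation}
Let $a<b$. The word of rows $(a,b)$ of $\hat\la$ is obtained from that of $\la$ by inserting $H(b-a)$ letters $\A$. By (\ref{star}), these all come after the last $\R$. We now make four observations.

\begin{enumerate}
\item[(a)] \emph{$\hat\mu$ is regular.} Since $H$ is large, the word of two consecutive rows has positive weight, and no final segment of it has negative weight. By (\ref{star}), a bead in a new column has no gap to its left, so some residue does not occur at the end of any non-zero part. Theorem \ref{flotw} applies.

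\item[(b)] \emph{If $\xi\to\hat\la$, then $\xi=\hat\nu$ for some $\nu\to\la$.} Let $j<j'$ be the columns involved. In $\hat\la$, column $j$ has a gap below a bead, so it is old. Column $j'$ is not contained in column $j$, so it is old by (\ref{star}). This proves the claim. Conversely, every exchange in $\calb$ lifts, so the $\hat\la$ all have the same size and multicharge. It follows that restriction to $\{\hat\la\mid\la\in\calb\}$ respects products of our triangular matrices, and their action on vectors.

\item[(c)] \emph{For rows $a<b$, the matrix $\hat K_{ab}$ restricts to a power of $q$ times $K_{ab}$.} In Lemma \ref{entries} the inserted letters have $k_j=0$, so they contribute $1$. Also $\delta=\#\R+\min(0,\wt)$ changes by a constant. For the same reason, $\hat\Delta$ restricts to a power of $q$ times $\Delta$.

\item[(d)] \emph{$\hat B_k$ restricts to $B_k$.} Apply Case II of Theorem \ref{product} to the $k$th component. Pairs of old runners give the same factors as before, in the same order. Pairs of new runners, and forward pairs with one new runner, are nested. There remain the backward pairs $(j,m)$ with $j$ old and $m$ new. By (b) the factor for such a pair restricts to a diagonal matrix, whose entries depend only on runner $j$. If this matrix is non-trivial then $|m-j|$ is large, because $Q$ is. So the non-diagonal factors between it and the middle factor change only runners $j+1,\dots,e$. It therefore commutes with them, and cancels its own contribution to the middle factor.
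\end{enumerate}

By (b)--(d), $\hat B$ restricts to a scalar multiple of $B$, and the scalar is $1$ because both matrices are unitriangular. So $\hat d$ restricts to $d$, by the uniqueness in Theorem \ref{uglov}. Hence each $g_t$ is a power of $q$ times the restriction of a corresponding vector for $\hat\mu$. That vector is positive, by (a) and the regular case.
\end{proof}

We can now describe the algorithm. Version 1 uses the fine factorisation, and Version 2 the coarse one. We keep a queue of multipartitions, which initially contains only $\mu$. We also keep a table in which the values $g_0(\nu),\dots,g_N(\nu)$ are stored for certain $\nu$.

\begin{enumerate}
\item If the queue is empty, stop. Otherwise remove from it a multipartition $\la$ of greatest height.
\item Put $y_0=0$, and for $t=1,\dots,N$ put
\[y_t=M_t(\la,\la)\,y_{t-1}+\sum_{\nu\text{ stored}}M_t(\la,\nu)\,g_{t-1}(\nu).\]
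\item If $\la=\mu$, put $d_{\la\mu}=1$. Otherwise let $d_{\la\mu}$ be the sum of the terms of positive degree in $y_N$.
\item In Version 2, if $d_{\la\mu}=0$ then return to step 1.
\item Store the values
\[g_t(\la)=y_t+M_t(\la,\la)\cdots M_1(\la,\la)\,d_{\la\mu}^*\qquad(0\leq t\leq N).\]
Add to the queue every $\la'$ with $\la\to\la'$ which has not been queued before. Return to step 1.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that the sum in step 2 includes every $\nu\succ\la$ with $g_{t-1}(\nu)\neq0$. Then the formula in step 5 follows from $g_t=M_tg_{t-1}$, by induction on $t$. The diagonal entries at $\la$ have product $B(\la,\la)=1$, so taking $t=N$ gives
\[y_N=d_{\la\mu}-d_{\la\mu}^*.\]
This justifies step 3. By downward induction on height, it also shows that all the $g_t$ are supported on $\{\la\preccurlyeq\mu\}$.

Version 1 visits every $\la\preccurlyeq\mu$ in decreasing order of height, so it is correct. In Version 2, Lemma \ref{jantzen} and induction on height show that every element of the support of $d$ is queued, and is stored before anything of smaller height is visited. By Proposition \ref{positive}, no other $\nu$ contributes to step 2. So Version 2 is correct as well.

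Next we bound the sizes of the Laurent polynomials. In Version 1, a quantity attached to $\la$ is a sum of $\poly$ terms. Each term is obtained from a quantity attached to a multipartition of greater height, by multiplying by signed monomials of degree at most $\poly$ and possibly truncating and conjugating. There are at most $2rn^2+1$ heights, so all degrees and all numbers of digits are bounded by $\poly$. The vectors $g_t$ of Version 2 are among those of Version 1. The same argument bounds the entries of the $B_k$ and of their partial products.

In Version 1 each sum in step 2 has at most one non-zero term, and this can be located directly. So each of the $D$ multipartitions costs $\poly$, which proves (1).

Version 2 stores $S$ multipartitions, and so visits at most $S\cdot\poly$. Each visit needs $S\cdot\poly$ matrix entries. An entry of $K_{ab}$ or $\Delta$ costs $\poly$, by Lemma \ref{entries}. To obtain the entries of the $B_k$, whenever we store $\nu$ we compute the image of each $\kt{\nu^{(k)}}$ under the level $1$ bar involution, using Corollary \ref{fine}. This calculation stays in a weight space of dimension at most $P$, so it costs $P\cdot\poly$. The total is $S(S+P)\cdot\poly$, which proves (2).
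\end{proof}

\section{An example and further remarks}\label{egsec}

\subsection{An example}

Take $e=r=2$, with $s_1\gg s_2$ both even, and $\mu=((2,1),(1))$. This vector is also computed in \cite[\S5.1]{F}. No forward pair is active, and there are three active backward pairs. The successive vectors in Version 2 are as follows, with the two steps $B_1,B_2$ combined.
\[\begin{array}{c|cccccc}
\la&d^*&B^\circ&\Delta^{-1}&K^-_3&K^-_2&K^-_1\\\hline
((2,1),(1))&1&1&q^4&q^3&q&1\\
((2),(2))&q^{-1}&q^{-1}&q&1&1&q\\
((2),(1^2))&q^{-2}&1&q^2&q^2&q^2&q^2\\
((1^2),(2))&q^{-2}&1&q^2&q^2&q^2&q^2\\
((1^2),(1^2))&q^{-3}&q&q^3&q^4&q^4&q^3\\
((1),(2,1))&q^{-4}&q^{-4}&1&q&q^3&q^4
\end{array}\]
The algorithm fills in this table one row at a time, and the last column is $G(\mu)$.

Consider the second row, for instance. The only contribution to step 2 comes from $K^-_1$, for which $\mu$ has the word $\R\R\A\R$ and $\la$ has the word $\R\A\R\R$. The matrix entry is $q^{-1}z$, and it multiplies the stored value $q$. So $y_N=q-q^{-1}$, and $d_{\la\mu}=q$.

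\subsection{The untwisted Fock space and the case $e=\infty$}\label{infsec}

Suppose $s_k-s_{k+1}\geq2n$ for all $k$. Then no forward pair of rows is active. The active backward pairs $(k,m)$ are ordered by $k$, then by $\langle m\rangle$, and then by the difference of charges. So Theorem \ref{product} reads
\[B=K^-_1\cdots K^-_\beta\,\Delta^{-1}B_r\cdots B_1,\]
and this matrix depends only on the residues of the $s_k$. We obtain a closed formula for the bar involution on the untwisted Fock space of \cite{F} which makes no use of wedges. Brundan and Kleshchev \cite[Remark 3.27]{BK} asked for a direct construction of this involution; compare the different approach of \cite{StW}.

The case $e=\infty$ is obtained by taking $e$ large, as in \cite[\S5.2]{F}. Every component is then an $e$-core, so $P=1$ and $G(\mu)$ is found in time $S^2\cdot\poly$. The same bound holds for finite $e$ whenever the components occurring in $G(\mu)$ have bounded $e$-weight, since $P$ is then bounded by a polynomial in $n$.

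To compare this with \cite{F}, take $e=\infty$, charges $(0,1,\dots,r-1)$ and
\[\mu=((r),(r-1),\dots,(1)).\]
The $\beta$-sets of the components are nested, so no exchange is possible and $G(\mu)=\kt\mu$. The same holds for the multipartition $\mu_0$ obtained by emptying the first component. Fayers's algorithm computes $f_{r-1}\cdots f_1f_0\kt{\mu_0}$. For $j\leq r-2$, the operator $f_j$ can either move the bead just moved (for $j=0$, the last bead of the first component), or move a bead in the component of charge $j+1$. So $f_{r-2}\cdots f_0\kt{\mu_0}$ has $2^{r-1}$ terms, although $S=P=1$ and $n=r(r+1)/2$.

\subsection{The case of level $1$}

The natural strengthening of Theorem \ref{main} is that $G(\mu)$ can always be computed in time polynomial in $S$ and the length of the input. We have not proved this. The only obstruction in our argument is the cost of the entries of the level $1$ matrices $B_k$.

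The proof of Proposition \ref{positive} does not extend to the factors of Case II. There the operators $T_i$ come from $\mathcal U$ itself, and need not preserve the canonical basis. For $r=1$, then, our bound is the one in Theorem \ref{main}(1), and it remains open whether $D$ can be replaced by a power of $S$.

\appendix
\section{Index of notation}\label{app}

\begin{tabular}{ll}
$z$&$q-q^{-1}$\\
$x^*$&$x$ with $q$ replaced by $q^{-1}$ in each entry\\
$X_p$, $Y_j$&rows and columns of the diagram of a multipartition\\
$\|X\|$&size of a $\beta$-set\\
$\wt$, $\delta$&$\#\A-\#\R$ and $\min(\#\A,\#\R)$\\
$\langle a\rangle$&representative of $a$ modulo $g$ in $\{1,\dots,g\}$\\
$\to$, $\preccurlyeq$&an exchange, and the order generated by exchanges\\
$\calf^\ba$, $M^\ba$&the Fock space and its irreducible submodule\\
$B$, $B_k$&the bar matrix, and the level $1$ bar matrix on component $k$\\
$B^\circ$&$B_r\cdots B_1$ in Case I, and $1$ in Case II\\
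$K_{ab}$, $K^\pm_t$, $\Delta$&factors of the bar matrix\\
$\sigma_i$, $T_i$&interchange of adjacent $\beta$-sets, and the braid operator\\
$g_t$&$M_t\cdots M_1d^*$\\
$S$&number of non-zero coefficients in $G(\mu)$\\
$P$&largest dimension of a level $1$ weight space involved in $G(\mu)$\\
$D$&number of multipartitions $\la\preccurlyeq\mu$
\end{tabular}

\end{document}
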